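\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{List-decodable codes on both sides of the zero-rate threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\veps}{\varepsilon}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\Ldec}{$\mathord<L$-list-decodable}
\DeclareMathOperator{\maxcode}{maxcode}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\maketitle

\begin{abstract}
We study binary codes with fewer than $L$ codewords in each Hamming ball of relative radius $\tau$, where $\tau$ is close to the zero-rate threshold $\tau_L$.

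At radius $\tau_L+\veps$, the largest code is known to have size $\Theta(\veps^{-1})$ for even $L$, and $\Theta(\veps^{-3/2})$ for $L=3$. For $L=5$ and $L=7$ we use quadrics over $\F_3$ and $\F_5$ to construct codes of size $\Omega(\veps^{-2})$. The previous bound was $\Omega(\veps^{-1})$. Our codes have relative distance at least $1/2$, and among such codes their size is optimal up to a constant factor.

At radius $\tau_L-\veps$, we show that the best rate is $\veps^2$ up to a factor $O(\log(1/\veps))$ for every $L\geq4$, which is new for odd $L$. The same argument improves Blinovsky's 1986 upper bound on the rate for every $L\geq 4$ and every radius in $(0,\tau_L)$.
\end{abstract}

\section{Introduction}

This paper is about list-decoding of binary codes when the fraction of adversarial errors is near the point at which positive rate becomes impossible.

A binary code of length $n$ is \emph{\Ldec{} with radius $\tau$} if no Hamming ball of radius $\tau n$ contains $L$ codewords. Put
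\[
 \tau_L=\frac12-\binom{2k}{k}2^{-2k-1},\qquad\text{where }k=\lfloor L/2\rfloor .
\]
Blinovsky \cite{Bl} showed that such codes can be exponentially large if $\tau<\tau_L$, and have size bounded independently of $n$ if $\tau>\tau_L$. So there is one quantity to study on each side of the threshold. Following Alon, Bukh and Polyanskiy \cite{ABP}, we write $\maxcode_L(\veps)$ for the largest size of an \Ldec{} code of radius $\tau_L+\veps$ and arbitrary length. We write $R_L(\tau)$ for $\limsup_n\frac1n\log_2\abs{C_n}$, where $C_n$ is a largest \Ldec{} code of radius $\tau$ and length $n$. On both sides, the difficult case has been that of odd $L\geq5$.

Above the threshold, it was proved in \cite{ABP} that
\[
 \maxcode_L(\veps)=\Theta(\veps^{-1})\ \text{ for even }L,\qquad \maxcode_3(\veps)=\Theta(\veps^{-3/2}).
\]
For odd $L\geq 5$, that paper gives a lower bound of $\Omega(\veps^{-1})$ and an upper bound of tower type. Resch, Yuan and Zhang \cite{RYZ} then showed that over every larger alphabet the answer is $\Theta(\veps^{-1})$ for all $L$. This left binary codes with $L=3$ as the only known exception to the order $\veps^{-1}$.

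Below the threshold, the basic upper bound is again Blinovsky's. Let $H$ be the binary entropy function, and let $\tau_L(\lambda)=\frac1L\E\min(W,L-W)$, where $W$ is binomial with parameters $L$ and $\lambda$. Then $\tau_L(\frac12)=\tau_L$, and by \cite{Bl}
\begin{equation}\label{eq:blin}
 R_L\bigl(\tau_L(\lambda)\bigr)\leq 1-H(\lambda)\qquad\text{for }0<\lambda\leq\tfrac12 .
\end{equation}
This gives $R_L(\tau_L-\veps)=O(\veps)$, whereas random codes give $\Omega(\veps^2)$. The upper bound was brought down to $O(\veps^2\log(1/\veps))$ by McEliece, Rodemich, Rumsey and Welch \cite{MRRW} for $L=2$, by Ashikhmin, Barg and Litsyn \cite{ABL} for $L=3$, and by Polyanskiy \cite{Po} for all even $L$. (The list size in \cite{Po} is our $L-1$.) The bound of \cite{Po} beats \eqref{eq:blin} at rates below a threshold that depends on $L$. For odd $L\geq5$ we know of no published improvement of \eqref{eq:blin}.

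\subsection{Our results}
Implicit constants may depend on $L$. Our main result is that $L=3$ is neither the only exception nor the most extreme one.

\begin{theorem}\label{thm:main}
For $L=5$ and $L=7$ we have
\[
 \maxcode_L(\veps)=\Omega(\veps^{-2})\qquad\text{as }\veps\to0.
\]
Moreover, the codes can be taken to have relative minimum distance at least $1/2$.
\end{theorem}

For codes with this additional property, the exponent is the right one.

\begin{theorem}\label{thm:upper}
Let $L\geq2$. Every \Ldec{} code with radius $\tau_L+\veps$ and relative minimum distance at least $1/2$ has size $O(\veps^{-2})$.
\end{theorem}

We have not been able to remove the distance condition from Theorem~\ref{thm:upper}, nor to determine the order of $\maxcode_L(\veps)$ for odd $L\geq9$. On the positive-rate side we can treat all $L\geq 4$ at once.

\begin{theorem}\label{thm:rate}
Let $L\geq4$ and $0<\lambda_0\leq\frac12$. There are $K,\veps_0>0$ such that
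\[
 R_L\bigl(\tau_L(\lambda)-\veps\bigr)\leq 1-H(\lambda)+K\veps^2\log(1/\veps)
\]
whenever $\lambda_0\leq\lambda\leq\frac12$ and $0<\veps<\veps_0$.
\end{theorem}

\begin{corollary}\label{cor:rate}
Let $L\geq4$.
\begin{enumerate}
\item[(a)] As $\veps\to0$, the rate $R_L(\tau_L-\veps)$ is both $\Omega(\veps^2)$ and $O(\veps^2\log(1/\veps))$.
\item[(b)] The inequality \eqref{eq:blin} is strict for every $0<\lambda<\frac12$.
\end{enumerate}
\end{corollary}

\section{Overview of the proofs}
We write codewords as vectors of signs. Four pairwise orthogonal codewords have radius larger than $\tau_4=\tau_5$ as soon as their coordinatewise product has positive mean. So, for $L=5$, it is enough to find $M$ orthogonal codewords such that among any five there are four whose product has mean $\Omega(M^{-1/2})$. The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item We index the codewords by the points of a quadric $\{Q=c\}$ over $\F_{L-2}$. In this characteristic, the $L$ sums obtained by omitting one of $L$ such points cannot all lie on $\{Q=c+1\}$ (Lemma~\ref{lem:quadric}).
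\item The nontrivial Fourier coefficients of a quadric are of square-root size. This lets us encode $\{Q=c+1\}$ in the moments of order $L-1$, at scale $M^{-1/2}$ (Lemma~\ref{lem:moments}). The price is that additive relations among the points create moments of constant size.
\item Relations among four points only increase the radius, which settles $L=5$. Relations among six points decrease it, and so for $L=7$ we have to analyze how they can overlap (Lemma~\ref{lem:seven}).
\end{enumerate}
The construction for $L=3$ in \cite{ABP} also turns a pseudorandom clique-free structure into a code, namely Alon's triangle-free graph \cite{Al}. That graph is necessarily sparse. Our hypergraph has constant density, and this accounts for the larger exponent. The first step is an instance of square dependence of linear forms in the sense of Gowers and Wolf \cite{GW}. A related count modulo $3$ is used to exclude cliques of order five in \cite[Section~1]{BPRRS}.

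Theorem~\ref{thm:rate} follows the plan of \cite{ABL,Po}, which is to combine the linear programming bound with a Plotkin-type argument. The list used in \cite{Po} consists of one codeword and $L-1$ of its near neighbors. For odd $L$ this gains nothing over Blinovsky's argument, since $\tau_{L-1}=\tau_L$ and the neighbors alone force a large radius. We use instead two disjoint close pairs and $L-4$ further codewords. One close pair then survives the deletion of any codeword.

\section{Radii and moments}
\paragraph{Definitions} We write $\E_s$ for the average over a coordinate $s\in[n]$, and put $\langle f,g\rangle=\E_s f(s)g(s)$ and $\norm f^2=\langle f,f\rangle$. Products of vectors are coordinatewise. The relative distance between $x,y\in\{\pm1\}^n$ is $(1-\langle x,y\rangle)/2$. For an $L$-tuple $x=(x_1,\dotsc,x_L)$ of such vectors, let
\[
 \rad(x)=\min_{y\in[-1,1]^n}\max_i\tfrac12\E_s\abs{x_i(s)-y(s)}.
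\]
If all $L$-tuples of distinct codewords have $\rad(x)>\tau$, then the code is \Ldec{} with radius $\tau$. We borrow three facts from \cite{ABP}, restated for signs.

\begin{lemma}[{\cite[Proposition~4, Lemmas~5 and~8]{ABP}}]\label{lem:abp}\leavevmode
\begin{enumerate}
\item[(a)] Some $y\in\{\pm1\}^n$ is within relative distance $\rad(x)+\frac L{2n}$ of every $x_i$.
\item[(b)] $1-2\rad(x)=\min_\omega\E_s\abs{\sum_i\omega_ix_i(s)}$, where $\omega$ ranges over the probability measures on $[L]$.
\item[(c)] Let $X_1,\dotsc,X_\ell$ be independent signs of mean $\beta$. Among the probability measures $\omega$ on $[\ell]$, the uniform one minimizes $\E\abs{\sum\omega_iX_i}$. It is the only minimizer if $\ell$ is even and $\abs\beta<1$.
\end{enumerate}
\end{lemma}
For $\ell=L$ and $\beta=0$, the minimum in (c) is $1-2\tau_L$.

\paragraph{Two lower bounds on the radius} Let $L=2k+1$. Given random signs $(X_v)_{v\in V}$, define the \emph{moments} $m_R=\E\prod_{v\in R}X_v$ for $R\subset V$. For a set $T\subset V$ of size $2k$, put
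\[
 g(T)=\E\Bigl\lvert\sum_{v\in T}X_v\Bigr\rvert-2k(1-2\tau_L).
\]
These definitions apply to a code $(x_v)_{v\in V}$ by taking $X_v=x_v(s)$ for a uniformly random $s$. Expanding the absolute value as a multilinear polynomial, we find
\begin{align}
 g(T)&=\tfrac12\sum_{R\in\binom T2}m_R-\tfrac12m_T&&\text{if }L=5,\label{eq:g5}\\
 g(T)&=\tfrac38\sum_{R\in\binom T2}m_R-\tfrac18\sum_{R\in\binom T4}m_R+\tfrac38m_T&&\text{if }L=7.\label{eq:g7}
\end{align}

\begin{lemma}\label{lem:two}
Let $L=2k+1$, let $x$ be an $L$-tuple of codewords, and put $g_i=g([L]\setminus\{i\})$. Then for each $i$
\begin{equation}\label{eq:two}
 \rad(x)-\tau_L\geq\max\Bigl(-\frac{g_i}{4k},\ \frac{kg_i-\sum_jg_j}{4k(k+1)}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The coordinates of $\Sigma=\sum_jx_j$ are odd, and so $\abs{\Sigma\pm x_i}=\abs\Sigma\pm x_i\sign\Sigma$. Therefore
\begin{equation}\label{eq:identity}
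 \sum_j\abs{\Sigma-x_j}=2k\abs\Sigma,\qquad\abs{\Sigma+x_i}=2\abs\Sigma-\abs{\Sigma-x_i}.
\end{equation}
It follows that $\E_s\abs{\Sigma+x_i}=(2k+2)(1-2\tau_L)+\frac1k\sum_jg_j-g_i$. Now use Lemma~\ref{lem:abp}(b) with the two convex combinations $(\Sigma-x_i)/2k$ and $(\Sigma+x_i)/(2k+2)$.
\end{proof}

\section{Random signs from a quadric}\label{sec:quadric}
Let $L=2k+1\in\{5,7\}$ and $p=L-2$. Let $d$ be a large even integer, and put
\[
 N=p^d,\qquad \eta=\frac1{p\sqrt N},\qquad Q(v)=v\cdot v\quad\text{for }v\in\F_p^d .
\]
Choose $c\in\F_p$ so that $V=\{v:Q(v)=c\}$ has at least $N/p$ elements. Define $F\colon\F_p^d\to\mathbb R$ by
\[
 F(z)=\begin{cases}1-p&\text{if }Q(z)=c+1,\\1&\text{otherwise}.\end{cases}
\]
For $T\subset V$, write $F(T)$ for $F(\sum_{v\in T}v)$. For $S=\{v_1,\dotsc,v_L\}\subset V$, write $S_i=S\setminus\{v_i\}$, and let
\[
 \Lambda(S)=\Bigl\{r\in\F_p^L:\sum r_i=0,\ \sum r_iv_i=0\Bigr\}
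\]
be the space of affine dependencies of $S$.

\begin{lemma}\label{lem:quadric}
Let $S\subset V$ have $L$ elements, and let $I\subset[L]$. Suppose some $r\in\Lambda(S)$ satisfies $r_i=1$ for all $i\in I$. Then $F(S_i)=1$ for some $i\notin I$. In particular, taking $I=\emptyset$ and $r=0$, we always have $F(S_i)=1$ for some $i$.
\end{lemma}
\begin{proof}
Let $z=\sum v_j$ and $y_i=Q(z-v_i)-c=Q(z)-2z\cdot v_i$. Then
\[
 \sum_iy_i=(L-2)Q(z)=0\qquad\text{and}\qquad\sum_ir_iy_i=0 .
\]
If the conclusion fails, then $y_i=1$ for all $i\notin I$. In that case
\[
 0=\sum_ir_i(y_i-1)=\sum_i(y_i-1)=-L=-2,
\]
which is false in $\F_p$.
\end{proof}

A \emph{balanced relation} on $R\subset V$ is a vector $\sigma\in\{\pm1\}^R$ with equally many entries of each sign such that $\sum_{v\in R}\sigma_vv=0$. Let $b(R)$ be the number of balanced relations on $R$. Note that $b(R)=0$ if $\abs R=2$, and that balanced relations on a nonempty set come in pairs $\pm\sigma$.

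\begin{lemma}\label{lem:moments}
Given numbers $a_v\in[0,\frac12]$, there are random signs $(X_v)_{v\in V}$ whose moments are
\[
 m_R=\Bigl(\prod_{v\in R}a_v\Bigr)\cdot\begin{cases}b(R)&\text{if }0<\abs R<2k,\\ b(R)+(-1)^k\eta F(R)&\text{if }\abs R=2k.\end{cases}
\]
\end{lemma}
\begin{proof}
Write $e(t)=\exp(2\pi\mathrm it/p)$, so that $F(z)=-\sum_{t\neq0}e\bigl(t(Q(z)-c-1)\bigr)$. Define
\[
 h(\xi)=\eta\sum_zF(z)e(-\xi\cdot z)\qquad\text{for }\xi\in\F_p^d .
\]
Since $F$ is real and even, so is $h$. For $t\neq0$ the Gauss sum $\sum_ze(tQ(z)-\xi\cdot z)$ has modulus $\sqrt N$, and hence $\abs h\leq(p-1)/p$. By Fourier inversion, $\E_\xi h(\xi)e(\xi\cdot z)=\eta F(z)$ for uniform $\xi$.

Pick $(\xi,\theta)\in\F_p^d\times[0,2\pi)$ with density $1+(-1)^kh(\xi)\cos(2k\theta)$ relative to the uniform distribution. Given $(\xi,\theta)$, let the $X_v$ be independent signs with means
\[
 a_v\bigl(\exp(\mathrm i\theta)e(\xi\cdot v)+\exp(-\mathrm i\theta)e(-\xi\cdot v)\bigr)\in[-1,1].
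\]
Multiplying out, and now letting $\xi$ and $\theta$ be uniform, we obtain
\[
 m_R=\Bigl(\prod_{v\in R}a_v\Bigr)\sum_{\sigma\in\{\pm1\}^R}\E_{\xi,\theta}\Bigl[\bigl(1+(-1)^kh(\xi)\cos2k\theta\bigr)\exp\Bigl(\mathrm i\theta\sum\sigma_v\Bigr)\,e\Bigl(\xi\cdot\sum\sigma_vv\Bigr)\Bigr].
\]
The term $1$ of the density contributes $b(R)$ to the sum. The other term contributes only when $\sum\sigma_v=\pm2k$. For $\abs R\leq2k$ this means that $\abs R=2k$ and $\sigma$ is constant. Each of the two constant vectors contributes $\frac12(-1)^k\eta F(R)$.
\end{proof}

\section{Seven points in $\F_5^d$}
In this section $L=7$ and $p=5$.

\begin{lemma}\label{lem:seven}
Let $S=\{v_1,\dotsc,v_7\}\subset V$ satisfy $b(R)=0$ for all four-element $R\subset S$. Let $I=\{i:b(S_i)>0\}$.
\begin{enumerate}
\item[(a)] We have $b(S_i)=2$ for all $i\in I$.
\item[(b)] If $\abs I\geq4$, then some $r\in\Lambda(S)$ satisfies $r_i=1$ for all $i\in I$.
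\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(S)$. We regard a balanced relation on $S_i$ as an element of $\Lambda$ that is $0$ in position $i$ and $\pm1$ elsewhere.

\medskip\noindent\textbf{Part (a):} Two balanced relations on $S_i$ that are neither equal nor opposite differ in two or four positions. Then their difference or their sum is an element of $\Lambda$ with exactly two nonzero entries. This is impossible because the points are distinct.

\medskip\noindent\textbf{Part (b):} We first show that $\dim\Lambda\leq3$. Otherwise $S$ lies in an affine plane, and so the $42$ differences $v_i-v_j$ with $i\neq j$ take at most $24$ values. By the assumption on $S$, two distinct ordered pairs with the same difference must have the form $(i,j),(j,l)$, with $i,j,l$ distinct and $v_i+v_l=2v_j$. For the same reason, $j$ determines $\{i,l\}$. So there are at most $14$ such coincidences, and the differences take at least $28$ values. This is a contradiction.

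Fix a balanced relation $r^i$ on $S_i$ for each $i\in I$. Consider any four-element $A\subset I$, say $A=\{1,2,3,4\}$. Any three of $r^1,\dotsc,r^4$ are linearly independent, even after restriction to $A$. Indeed, no two restrictions are proportional, since their zeros are in different positions. If, say, $r^3=\alpha r^1+\alpha'r^2$ on $A$, then positions $1$ and $2$ give $\alpha,\alpha'\in\{\pm1\}$. Position $4$ then gives $\pm1\in\{0,\pm2\}$, which is false.

As $\dim\Lambda\leq3$, it follows that $\sum_{i\in A}\alpha_ir^i=0$ with all $\alpha_i\neq0$. After changing the signs of some $r^i$, we have $\alpha_i\in\{1,2\}$. No three of the $\alpha_i$ are equal, for otherwise the position of the fourth would give $\pm1\pm1\pm1=0$ in $\F_5$. So, after renumbering, the dependency says that
\[
 q:=r^1+r^2=-2(r^3+r^4).
\]
Outside $A$, the first expression for $q$ lies in $\{0,\pm2\}$ and the second in $\{0,\pm1\}$, so $q$ vanishes there. Also $q_1,q_2\in\{\pm1\}$ and $q_3,q_4\in\{\pm2\}$. Thus
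\begin{equation}\label{eq:q}
 \text{each four-element $A\subset I$ is the support of some $q^A\in\Lambda$ with $q^A\cdot q^A=0$.}
\end{equation}

Suppose that $I=A$. If two signs have a nonzero sum, then each is half of that sum. Using $r^1+r^2=q$ and $r^3+r^4=2q$, we see that the restrictions of $r^1,r^2,r^3$ to $A$ are
\[
 (0,\,q_2,\,q_3/2,\,q_4/2),\qquad(q_1,\,0,\,q_3/2,\,q_4/2),\qquad(q_1,\,q_2,\,0,\,2q_4).
\]
Their inner products with $q$ are $5$, $5$ and $10$, all zero in $\F_5$. Being independent, they span the hyperplane $q^\perp\subset\F_5^A$. This hyperplane contains $(1,1,1,1)$ because $q\in\Lambda$. So (b) holds when $\abs I=4$.

Suppose finally that $I$ contains a five-element set $B$. Let $\Lambda_B$ consist of the elements of $\Lambda$ supported in $B$. By \eqref{eq:q} we have $\dim\Lambda_B\geq2$. Fix $i\in B$. As $r^i\notin\Lambda_B$, we conclude that $\dim\Lambda_B=2$ and $\Lambda=\Lambda_B\oplus\F_5r^i$. So an element of $\Lambda$ that vanishes at one position outside $B$ vanishes at both. Hence $I=B$.

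The plane $\Lambda_B$ has six lines through the origin, five of which are spanned by the vectors $q^A$. The quadratic form $r\cdot r$ vanishes on these five lines, and therefore on all of $\Lambda_B$. A coordinate $j\in B$ vanishes only on the line of $q^{B\setminus\{j\}}$, so the sixth line is spanned by a vector $r$ with support $B$. Now, five elements of $\{\pm1\}$ sum to zero in $\F_5$ only if they are all equal. Applying this to the squares $r_j^2$, we see that after scaling $r_j=\pm1$ for all $j\in B$. Applying it to the $r_j$ themselves, we see that $r$ is constant on $B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We keep the notation of Section~\ref{sec:quadric}. It suffices to find, for each large even $d$, a set $V'\subset V$ of size $\Omega(N)$ and random signs $(X_v)_{v\in V'}$ with the following properties, where $\kappa>0$ is an absolute rational constant.
\begin{enumerate}
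\item[(i)] $m_R\leq0$ whenever $\abs R=2$.
\item[(ii)] For every $L$-element $S\subset V'$, the numbers $g_i=g(S_i)$ satisfy $g_i\leq-\kappa\eta$ or $kg_i-\sum_jg_j\geq\kappa\eta$ for some $i$.
\end{enumerate}
Indeed, select for each $S$ one valid inequality from (ii). Together with (i), these are linear inequalities with rational coefficients in the distribution of $(X_v)$. So they are also satisfied by a distribution with rational probabilities, which is the distribution of a random coordinate of some family $(x_v)_{v\in V'}$ of words. By (i), these words are at relative distance at least $1/2$ from each other. By (ii) and Lemma~\ref{lem:two}, they form an \Ldec{} code of radius $\tau_L+\kappa\eta/50$. Its size is $\Omega(\eta^{-2})$. Consecutive values of $\eta$ differ by a factor of $p$, so this covers all small $\veps$.

\paragraph{The case $L=5$} Take $V'=V$, and use Lemma~\ref{lem:moments} with all $a_v=\frac12$. The moments of order two vanish, and \eqref{eq:g5} gives
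\[
 g(T)=-\tfrac1{32}\bigl(b(T)+\eta F(T)\bigr).
\]
By Lemma~\ref{lem:quadric}, each $S$ has an $i$ with $F(S_i)=1$. For that $i$ we have $g_i\leq-\eta/32$.

\paragraph{The case $L=7$} Let $J=\lfloor1/(1000\eta)\rfloor$ and $t=2\lfloor\abs V/(2J)\rfloor$. Let $V'\subset V$ be a union of $J$ disjoint \emph{classes} of size $t$. For large $d$ we have $\abs{V'}\geq N/10$ and $t\leq2000\eta N=80/\eta$. For $v$ in the $j$th class, put $w_v=20+j/J$.

We use the even mixture of two distributions. The first is given by Lemma~\ref{lem:moments}, with $a_v=1/w_v$ on $V'$. By \eqref{eq:g7}, its function $g$ is
\begin{equation}\label{eq:gprime}
 g'(T)=-\frac18\sum_{R\in\binom T4}\frac{b(R)}{\prod_{v\in R}w_v}+\frac38\cdot\frac{b(T)-\eta F(T)}{\prod_{v\in T}w_v}.
\end{equation}
In the second distribution, each class independently receives a uniformly random vector of signs with sum zero. Within a class, a moment of order $\ell$ equals the coefficient of $y^\ell$ in $(1-y^2)^{t/2}$ divided by $\binom t\ell$. So $m_R=0$ unless $R$ meets every class in an even number of points, and in that case $m_R$ has sign $(-1)^{\abs R/2}$. Hence no term of \eqref{eq:g7} is positive, and the function $g''$ of this distribution satisfies $g''\leq0$. Moreover, $g''(T)\leq-\frac3{8t}$ if $T$ has two points in one class, and $g''(T)=0$ otherwise.

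The mixture satisfies (i) and has $g=(g'+g'')/2$. To verify (ii), fix $S=\{v_1,\dotsc,v_7\}\subset V'$. Recall that $20\leq w_v\leq21$ and $\abs F\leq4$.

Suppose first that $b(R)>0$ for some four-element $R\subset S$. Choose $i$ with $R\subset S_i$. As $b(R)\geq2$ and $b(S_i)\leq\binom63=20$, we get
\[
 2g_i\leq-\tfrac14\cdot21^{-4}+9\cdot20^{-6}<-10^{-6}.
\]
Otherwise, the first sum in \eqref{eq:gprime} vanishes for all $T\subset S$, and Lemma~\ref{lem:seven} applies. With $I$ as in that lemma, there are three cases.

\smallskip\noindent\emph{Case 1: $I=\emptyset$ or $\abs I\geq4$.} By Lemmas~\ref{lem:seven}(b) and~\ref{lem:quadric}, there is an $i$ with $b(S_i)=0$ and $F(S_i)=1$. Then $2g_i\leq-\frac38\cdot21^{-6}\eta$.

\smallskip\noindent\emph{Case 2: $1\leq\abs I\leq3$, and two points of $S$ lie in one class.} Choose $i\notin I$ so that $S_i$ contains both of these points. Then
\[
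 2g_i\leq\tfrac38\bigl(4\cdot20^{-6}\eta-1/t\bigr)\leq-\tfrac38\cdot\tfrac\eta{100}.
\]

\smallskip\noindent\emph{Case 3: $1\leq\abs I\leq3$, and the points of $S$ lie in distinct classes.} Write $w_j=w_{v_j}$ and $P=\prod_jw_j\leq21^7$. By Lemma~\ref{lem:seven}(a),
\[
 g_j=\frac{3w_j}{16P}\bigl(2\cdot\mathbf 1_{j\in I}-\eta F(S_j)\bigr)\qquad\text{for all }j.
\]
Choose $i\in I$ with the largest $w_i$. Then $3w_i-\sum_{j\in I}w_j\geq1/J$. This is clear if $\abs I\leq2$, and for $\abs I=3$ it holds because any two of the $w_j$ differ by at least $1/J$. Since $1/J\geq1000\eta$,
\[
 3g_i-\sum_jg_j\geq\frac3{16P}\Bigl(\frac2J-10\cdot21\cdot4\eta\Bigr)\geq21^{-7}\eta .
\]

So (ii) holds in every case, and the proof is complete.\qed

\section{Proof of Theorem~\ref{thm:upper}}
We remove the rounding error as in \cite{ABP}. We may assume that the length $n_0$ of the code exceeds $2L$. Keep at least a $2^{-2L}$ fraction of the codewords that agree on the first $2L$ coordinates, and delete those coordinates. The new code $C$ has length $n=n_0-2L$, and its relative distance is still at least $1/2$. By Lemma~\ref{lem:abp}(a) and $\tau_L\geq\frac14$, every $L$-tuple $x$ of distinct words of $C$ satisfies
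\[
 n\rad(x)+L/2\geq(\tau_L+\veps)n_0\geq(\tau_L+\veps)n+L/2 .
\]
So $\rad(x)\geq\tau_L+\veps$.

For every $\omega$, the function $\abs{\sum\omega_iX_i}$ on $\{\pm1\}^L$ is even, and its Fourier coefficients have modulus at most $1$. Its mean is at least $1-2\tau_L$ by Lemma~\ref{lem:abp}(c). So Lemma~\ref{lem:abp}(b) shows that the moments $m_R=\E_s\prod_{i\in R}x_i(s)$ of such a tuple satisfy
\begin{equation}\label{eq:large}
 \sum_{\emptyset\neq R\subset[L],\ \abs R\text{ even}}\abs{m_R}\geq2\veps .
\end{equation}

Let $M=\abs C$, which we may assume to be at least $L^2$. Pick $x_1,\dotsc,x_L\in C$ independently and uniformly. They are distinct with probability at least $\frac12$. The mean of $\langle x_1,x_2\rangle$ is nonnegative, and its positive part has mean $1/M$. So $\E\abs{\langle x_1,x_2\rangle}\leq2/M$. Put $\rho(s,s')=\frac1M\sum_{x\in C}x(s)x(s')\in[-1,1]$. For every $R$ in \eqref{eq:large},
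\[
 \E\,m_R^2=\E_{s,s'}\rho(s,s')^{\abs R}\leq\E_{s,s'}\rho(s,s')^2=\E\langle x_1,x_2\rangle^2\leq2/M .
\]
Averaging \eqref{eq:large} now gives $\veps\leq2^{L-1}\sqrt{2/M}$.\qed

\section{From list-decoding to unique decoding}
In this section $L=2k+1\geq5$, and $\beta_0\in[0,1)$ is fixed. The positive constants $c_1,c_2,K_1,K_2,K_3$ depend only on $L$ and $\beta_0$.

\paragraph{Biased random signs} Let $X_1,\dotsc,X_L$ be independent signs of mean $\beta$, and put $\Phi(\beta)=\frac1L\E\abs{\sum X_i}$. Thus $\Phi(1-2\lambda)=1-2\tau_L(\lambda)$. By \eqref{eq:identity}, we also have $\Phi(\beta)=\frac1{2k}\E\abs{X_1+\dotsb+X_{2k}}$. Differentiating this expression twice gives
\[
 \Phi''(\beta)=(2k-1)\Pr[X_1+\dotsb+X_{2k-2}=0],
\]
which is positive on $(-1,1)$. By Taylor's formula and compactness,
\begin{equation}\label{eq:convex}
 \Phi(\alpha)\geq\Phi(\beta)+\Phi'(\beta)(\alpha-\beta)+c_1(\alpha-\beta)^2\qquad\text{for }\abs\alpha\leq1,\ 0\leq\beta\leq\beta_0 .
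\end{equation}

Let $\mathcal D_0$ be the distribution of $(X_1,\dotsc,X_L)$. Let $\mathcal D_{12}$ be the distribution obtained by replacing $X_2$ with $X_1$, and $\mathcal D_{34}$ the one obtained by replacing $X_4$ with $X_3$.

\begin{lemma}\label{lem:pairs}
Let $0\leq\beta\leq\beta_0$ and $0\leq u\leq\frac12$. Under the distribution $(1-2u)\mathcal D_0+u\mathcal D_{12}+u\mathcal D_{34}$, every probability measure $\omega$ on $[L]$ satisfies $\E\abs{\sum\omega_iX_i}\geq\Phi(\beta)+c_2u$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:abp}(c), the expectation is at least $\Phi(\beta)$ under each of the three distributions. Under $\mathcal D_{12}$ there are $2k$ independent signs, so equality requires $\omega_1+\omega_2=\omega_3=\omega_4=\frac1{2k}$. Under $\mathcal D_{34}$, equality requires $\omega_3+\omega_4=\frac1{2k}$. These conditions are incompatible. By compactness of the set of pairs $(\omega,\beta)$, the expectations under $\mathcal D_{12}$ and $\mathcal D_{34}$ therefore sum to at least $2\Phi(\beta)+c_2$.
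\end{proof}

The \emph{centered moments} of a distribution on $\{\pm1\}^L$ are the expectations of $\prod_{i\in R}(X_i-\beta)$ for $R\subset[L]$. A function with values in $[0,1]$ is a linear combination of these products. The coefficients are partial derivatives of its multilinear extension at $(\beta,\dotsc,\beta)$, and so have modulus at most $1$. Hence
\begin{equation}\label{eq:compare}
 \text{changing each centered moment by at most $\delta$ changes $\E\abs{\textstyle\sum\omega_iX_i}$ by at most $2^L\delta$.}
\end{equation}

\paragraph{Regular subfamilies} The next lemma plays the role of the Ramsey argument in \cite{Bl,Po}. Its proof is a standard energy increment.

\begin{lemma}\label{lem:regular}
For each $\veps>0$ there is $\gamma=\gamma(\veps,L)\in(0,1]$ with the following property. Let $(f_e)_{e\in E}$ be a nonempty finite family of triples $f_e=(f_e^1,f_e^2,f_e^3)$ of vectors in $[-4,4]^n$. Then there is $E'\subset E$ of size at least $\gamma\abs E$ whose mean $\bar f=(\bar f^1,\bar f^2,\bar f^3)$ satisfies the following.
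\begin{enumerate}
\item[(a)] The sum $\sum_j\norm{\bar f^j}^2$ is at least as large as the same sum for the mean over $E$.
\item[(b)] If $e_1,\dotsc,e_L\in E'$ are independent and uniform, then with probability at least $\frac12$
\[
 \Bigl\lvert\E_s\prod_{i\in A}f_{e_i}^{j(i)}-\E_s\prod_{i\in A}\bar f^{j(i)}\Bigr\rvert\leq\veps\qquad\text{for all $A\subset[L]$ and all $j\colon A\to\{1,2,3\}$.}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Regard the triples as vectors of norm at most $7$ in the orthogonal sum of three copies of $\mathbb R^n$. Let $\zeta=\veps/(2L\cdot16^L)$. Call a subfamily with mean $\bar f$ \emph{flat} if $\E_e\abs{\langle f_e-\bar f,\phi\rangle}\leq\zeta$ for every unit vector $\phi$.

Suppose $\phi$ shows that a subfamily is not flat. Split it in two according to whether $\langle f_e-\bar f,\phi\rangle\geq0$. The relative sizes $\pi_\pm$ and the means $\bar f_\pm$ of the parts satisfy $\pi_\pm\norm{\bar f_\pm-\bar f}\geq\zeta/2$. Hence $\pi_\pm\geq\zeta/28$, and
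\[
 \pi_+\norm{\bar f_+}^2+\pi_-\norm{\bar f_-}^2\geq\norm{\bar f}^2+\zeta^2/4 .
\]
Pass to the part whose mean has the larger norm. Starting from $E$, we reach a flat subfamily $E'$ in at most $196/\zeta^2$ steps. It has the required size and satisfies (a).

For (b), replace the factors by their means one at a time. When we replace the factor indexed by $i$, the product of the others is independent of $e_i$ and has norm at most $4^L$. So, by flatness, the expected error for a given $(A,j)$ is at most $L4^L\zeta$. There are $4^L$ choices of $(A,j)$, and Markov's inequality finishes the proof.
\end{proof}

\begin{proposition}\label{prop:reduction}
There is $K_0=K_0(L,\beta_0)$ such that for each $\veps>0$ there is $D=D(L,\beta_0,\veps)$ with the following property. Let $0\leq\beta\leq\beta_0$, and let $C\subset\{\pm1\}^n$ consist of words of mean $\beta$. Suppose that
\begin{equation}\label{eq:hyp}
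 1-2\rad(x)\leq\Phi(\beta)+\veps
\end{equation}
for every $L$-tuple $x$ of distinct codewords. Then $C$ can be partitioned into at most $D$ parts so that $\langle x,y\rangle\leq\beta^2+K_0\veps$ for all distinct $x,y$ in the same part.
\end{proposition}
\begin{proof}
We may assume that $\veps$ is small in terms of $L$ and $\beta_0$, since the conclusion is trivial when $K_0\veps\geq1$. For $x\in C$ put $\chi_x=x-\beta\mathbf 1\in[-2,2]^n$. Then $\E_s\chi_x=0$ and $\langle\chi_x,\chi_y\rangle=\langle x,y\rangle-\beta^2$. With $\gamma$ as in Lemma~\ref{lem:regular}, let
\[
 D_1=\lceil L^2/\gamma\rceil,\qquad D_2=\lceil D_1/(\gamma\veps)\rceil .
\]

\medskip\noindent\textbf{Step 1:} \emph{Every $U\subset C$ with $\abs U\geq D_1$ satisfies $\norm{\E_{x\in U}\chi_x}^2\leq K_1\veps$.}

Apply Lemma~\ref{lem:regular} to the triples $(\chi_x,0,0)$ with $x\in U$, and let $\bar\chi$ be the mean of $\chi_x$ over the resulting subfamily. This subfamily has at least $L^2$ members, so $L$ random members are distinct with probability greater than $\frac12$. We thus get distinct $x_1,\dotsc,x_L$ whose centered moments are within $\veps$ of the numbers $\E_s\bar\chi(s)^{\abs R}$.

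These numbers are the centered moments of the following distribution: pick a random $s$, and then pick $L$ independent signs of mean $\beta+\bar\chi(s)$. By Lemma~\ref{lem:abp}(c) and \eqref{eq:convex}, under this distribution every $\omega$ satisfies
\[
 \E\Bigl\lvert\sum\omega_iX_i\Bigr\rvert\geq\E_s\Phi\bigl(\beta+\bar\chi(s)\bigr)\geq\Phi(\beta)+c_1\norm{\bar\chi}^2 .
\]
From Lemma~\ref{lem:abp}(b), \eqref{eq:compare} and \eqref{eq:hyp} we get $c_1\norm{\bar\chi}^2\leq(2^L+1)\veps$. The claim follows by Lemma~\ref{lem:regular}(a).

\medskip\noindent\textbf{Step 2:} \emph{Join distinct $x,y\in C$ by an edge if $\langle\chi_x,\chi_y\rangle>K_0\veps$. If $K_0$ is large enough, this graph does not contain $D_2$ vertex-disjoint stars with $D_2$ leaves each.}

Suppose it does. To the edge $e$ of a star with center $x$ and leaf $y$, assign $f_e=(\chi_x,\chi_y,\chi_x\chi_y)$. Lemma~\ref{lem:regular} gives a set $E'$ of at least $\gamma D_2^2$ such edges, with mean $\bar f$. We claim that
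\begin{equation}\label{eq:small}
 \norm{\bar f^j}^2\leq K_2\veps\qquad\text{for }j=1,2,3,\text{ where }K_2=4K_1+16 .
\end{equation}
For $j=2$ this follows from Step~1, as the leaves are distinct. The vector $\bar f^1$ is a weighted mean over the centers, with weights at most $1/(\gamma D_2)\leq1/D_1$. Such a mean is a convex combination of means over $D_1$-element sets, so Step~1 applies again. The vector $\bar f^3$ is a weighted mean, over the stars, of the products $\chi_x\cdot\E_y\chi_y$, where $y$ ranges over the leaves whose edges lie in $E'$. If there are at least $D_1$ such leaves, the product has squared norm at most $4K_1\veps$. The remaining stars have total weight at most $D_1/(\gamma D_2)\leq\veps$, and their products have squared norm at most $16$. By convexity, \eqref{eq:small} follows.

Let $t=\E_s\bar f^3$. By the definition of the edges and \eqref{eq:small}, we have $K_0\veps<t\leq\sqrt{K_2\veps}$. As $\veps$ is small, $u=t/(1-\beta^2)$ is at most $\frac12$.

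The probability that two of $L$ random edges of $E'$ lie in one star is at most $\binom L2/(\gamma D_2)<\frac12$. So there are edges $e_1,\dotsc,e_L$ in distinct stars that satisfy the inequalities of Lemma~\ref{lem:regular}(b). Let $x_1,x_2$ be the ends of $e_1$, let $x_3,x_4$ be the ends of $e_2$, and for $i\geq5$ let $x_i$ be the center of $e_i$.

Consider the centered moments of this $L$-tuple. Those with $\abs R=1$ vanish. Those with $R=\{1,2\}$ or $R=\{3,4\}$ are within $\veps$ of $t$. Every other nonempty $R$ involves at least two of the edges. Its centered moment is therefore within $\veps$ of the mean of a product of at least two vectors $\bar f^j$. By Cauchy--Schwarz and \eqref{eq:small}, it has modulus at most $(4^LK_2+1)\veps$.

The distribution in Lemma~\ref{lem:pairs} has centered moment $t$ for $R=\{1,2\}$ and $R=\{3,4\}$, and $0$ for every other nonempty $R$. So that lemma, \eqref{eq:compare} and Lemma~\ref{lem:abp}(b) give
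\[
 1-2\rad(x)\geq\Phi(\beta)+c_2u-K_3\veps>\Phi(\beta)+(c_2K_0-K_3)\veps,
\]
where $K_3=2^L(4^LK_2+1)$. This contradicts \eqref{eq:hyp} if $K_0\geq(K_3+1)/c_2$.

\medskip\noindent\textbf{Step 3:} Take a maximal family of vertex-disjoint stars with $D_2$ leaves each. By Step~2 it covers fewer than $D_2(D_2+1)$ vertices. The other vertices induce a graph of maximum degree less than $D_2$. So the whole graph has a proper coloring with $D=D_2(D_2+2)$ colors, and the color classes form the required partition.
\end{proof}

\section{Proofs of Theorem~\ref{thm:rate} and Corollary~\ref{cor:rate}}
We use the bound of \cite{MRRW} for constant-weight codes, in the following form. Let $0<u\leq\lambda\leq\frac12$, and suppose that
\begin{equation}\label{eq:mrrw}
 \delta>2\,\frac{\lambda(1-\lambda)-u(1-u)}{1+2\sqrt{u(1-u)}} .
\end{equation}
Then a code of length $n$, weight $\lfloor\lambda n\rfloor$ and relative distance at least $\delta$ has at most $2^{(H(u)+o(1))n}$ words.

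\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We have $\tau_{2k}(\lambda)=\tau_{2k+1}(\lambda)$ and $R_{2k}\leq R_{2k+1}$, so we may assume that $L$ is odd. Let $C$ be an \Ldec{} code of radius $\tau_L(\lambda)-\veps$ and large length $n$. By averaging, some translate of $C$ contains a set $C'$ of at least $\abs C\,2^{(H(\lambda)-1-o(1))n}$ words of weight $\lfloor\lambda n\rfloor$. As vectors of signs, they have mean $\beta=1-2\lambda+o(1)$, and $0\leq\beta\leq\beta_0:=1-\lambda_0$.

By Lemma~\ref{lem:abp}(a), for large $n$ the code $C'$ satisfies \eqref{eq:hyp} with $3\veps$ in place of $\veps$. Proposition~\ref{prop:reduction} gives a subcode of size at least $\abs{C'}/D$, with $D$ independent of $n$, whose relative distance is at least
\[
 \tfrac12(1-\beta^2-3K_0\veps)\geq\delta:=2\lambda(1-\lambda)-2K_0\veps .
\]
Define $u\leq\frac12$ by $\sqrt{u(1-u)}=3K_0\veps/\lambda_0$. For small $\veps$ this is possible, and $u=O(\veps^2)$ is at most $\lambda_0$. Now $1/(1+2y)\leq1-y$ for $0\leq y\leq\frac12$, and $2\lambda(1-\lambda)\geq\lambda_0$. So the right side of \eqref{eq:mrrw} is at most $2\lambda(1-\lambda)-3K_0\veps<\delta$. Therefore
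\[
 \tfrac1n\log_2\abs C\leq1-H(\lambda)+H(u)+o(1),
\]
and $H(u)=O(\veps^2\log(1/\veps))$, with a constant that depends only on $L$ and $\lambda_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
The upper bound in (a) is the case $\lambda=\frac12$ of Theorem~\ref{thm:rate}. The lower bound is the usual random construction. For $L$ uniformly random words, $\frac1L\E_s\abs{\sum x_i(s)}$ is an average of $n$ independent variables in $[0,1]$ with mean $1-2\tau_L$. By Hoeffding's inequality and Lemma~\ref{lem:abp}(b), we have $\rad(x)\leq\tau_L-\veps$ with probability at most $\exp(-8\veps^2n)$. By the union bound, there is a sequence of $\lfloor\exp(4\veps^2n/L)\rfloor$ words with no such $L$-tuple. No word occurs in it $L$ times, so it gives a code of rate $\Omega(\veps^2)$.

For (b), fix $\lambda_0\in(0,\frac12)$ and let $\lambda=\lambda_0+y$ for small $y>0$. Since $\Phi$ is even and strictly convex, the polynomial $\tau_L(\cdot)$ is strictly increasing on $[0,\frac12]$. So $\veps=\tau_L(\lambda)-\tau_L(\lambda_0)$ is positive and $O(y)$. Theorem~\ref{thm:rate} gives
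\[
 R_L\bigl(\tau_L(\lambda_0)\bigr)\leq1-H(\lambda_0)-H'(\lambda_0)y+O\bigl(y^2\log(1/y)\bigr).
\]
As $H'(\lambda_0)>0$, this is less than $1-H(\lambda_0)$ for small $y$.
\end{proof}

\section{Remarks and open problems}
\begin{itemize}
\item We conjecture that $\maxcode_L(\veps)=\Theta(\veps^{-2})$ for $L=5$ and $L=7$. The proof of Theorem~\ref{thm:upper} shows that a much larger code would need inner products between distinct codewords with mean square $\Omega(\veps^2)$.

\item The proofs of Lemmas~\ref{lem:quadric} and~\ref{lem:moments} work for every odd $L\geq5$, with $p$ any prime divisor of $L-2$. What stops our construction at $L=9$ is that $V$ contains three disjoint triples with the same sum. Any eight of these nine points include six that carry a balanced relation. Are $3$, $5$ and $7$ the only values of $L$ for which $\maxcode_L(\veps)$ is not $O(\veps^{-1})$?

\item The codes in Theorem~\ref{thm:main} can be made short if the distance condition is dropped. By Hoeffding's inequality, sampling $O(\veps^{-2}\log(1/\veps))$ random coordinates preserves property (ii), with $\kappa/2$ in place of $\kappa$.

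\item Removing the logarithm from Corollary~\ref{cor:rate}(a) is likely to be hard. Consider a linear code of rate $R$ whose nonzero words have relative weight within $\veps$ of $\frac12$. It has a subset of rate $R/L-o(1)$ in which every $L$ words are linearly independent, and this subset is \Ldec{} with radius $\tau_L-O(\veps)$. So a bound of $O(\veps^2)$ for any one $L$ would give $R=O(\veps^2)$, which to our knowledge is open.
\end{itemize}

\end{document}
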